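# The asymptotic maximum running time of clique bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Nie, Piga and Schülke proved that the $K_t$-bootstrap process on $n$ vertices stops within $\big(\frac{t-3}{t-2}+o(1)\big)\binom n2$ steps. We strengthen this to an asymptotic equality for every $t\ge5$. In particular, the maximum running time for $K_5$ is $(\frac13+o(1))n^2$, which disproves the last open case of a conjecture of Bollobás, Przykucki, Riordan and Sahasrabudhe. For a general $k$-graph $F$, we improve their upper bound by replacing $\min_e\pi(F-e)$ with the Turán density of the family of all $F-e$, which can be strictly smaller. For each $k\ge3$, we show that the new bound is asymptotically exact for almost all $k$-graphs, and for all cliques except possibly $K_4^{(3)}$ and $K_5^{(3)}$.

## 1. Introduction

Let $F$ be a $k$-uniform hypergraph ($k$-graph) with at least two edges. In the *$F$-process* $H_0\subseteq H_1\subseteq\cdots$, we obtain $H_{i+1}$ from $H_i$ by adding every $k$-set that completes a new copy of $F$. The *running time* is the least $i$ with $H_i=H_{i+1}$. Bollobás asked for the maximum running time $M_F(n)$ over all $H_0$ on $n$ vertices. We write $\pi$ for the Turán density of a $k$-graph or of a finite family of $k$-graphs.

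### Previous results

Bollobás, Przykucki, Riordan and Sahasrabudhe [3], and independently Matzke [11], proved that $M_{K_4}(n)=n-3$. It was conjectured in [3] that $M_{K_t}(n)=o(n^2)$ for every $t$. Balogh, Kronenberg, Pokrovskiy and Szabó [2] disproved this for $t\ge6$. They showed that, for large $n$,
$$M_{K_t}(n)\ge n^2/2500\quad(t\ge6),\qquad M_{K_5}(n)\ge n^{2-O(1/\sqrt{\log n})}.$$
The case $t=5$ remained open. The survey of Fabian, Morris and Szabó [6] calls it "probably the most pertinent outstanding question" on maximum running times.

For $t>k\ge3$, the works [5, 8, 12] show that $M_{K_t^{(k)}}(n)=\Theta(n^k)$. Espuny Díaz, Janzer, Kronenberg and Lada [5, Problem 11] asked for the limit of $M_{K_t^{(k)}}(n)/n^k$ for all $t>k\ge2$.

The best general upper bound is due to Liu, Nie, Piga and Schülke [10]:
$$M_F(n)\le\Big(\min_{e\in E(F)}\pi(F-e)+o(1)\Big)\binom nk. \tag{1}$$
For $F=K_t$, the constant is $\frac{t-3}{t-2}$.

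### New results

Our main theorem solves Bollobás's problem asymptotically for all remaining graph cliques.

**Theorem 1.** For every $t\ge5$,
$$M_{K_t}(n)=\Big(\frac{t-3}{t-2}+o(1)\Big)\binom n2 .$$
In particular, $M_{K_5}(n)=(\frac13+o(1))n^2$.

For general $F$, the constant in (1) is not always the right one. Let $\mathcal F^-=\{F-e:e\in E(F)\}$, where each $F-e$ has vertex set $V(F)$.

**Theorem 2.** For every $k\ge2$ and every $k$-graph $F$ with at least two edges,
$$M_F(n)\le\big(\pi(\mathcal F^-)+o(1)\big)\binom nk. \tag{2}$$
This implies (1). Moreover, there is a $3$-graph $F$ with $\pi(\mathcal F^-)\le\frac13$ and $\min_e\pi(F-e)\ge\frac38$.

**Theorem 3.** We have $M_F(n)=\big(\pi(\mathcal F^-)+o(1)\big)\binom nk$ in each of the following cases:

1. $F=K_t^{(k)}$ with $t>k\ge4$;
2. $F=K_t^{(3)}$ with $t\ge6$;
3. for each fixed $k\ge3$, almost every $k$-graph $F$, that is, a proportion of the $k$-graphs on $[t]$ that tends to $1$ as $t\to\infty$.

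Thus the limit asked for in [5] exists and equals a Turán density for every hypergraph clique except possibly $K_4^{(3)}$ and $K_5^{(3)}$. We do not settle those two cases.

The proof of (2) is a shortened form of the argument in [10], applied to the whole family $\mathcal F^-$. The main new work is in the lower bounds, which use the chain method of [2, 3]. The geometric ingredient of Theorem 1 is inspired by Behrend's sphere construction and by its dense variants due to Fox and Loh [7] and Alon, Moitra and Sudakov [1].

## 2. Proof of Theorem 2

### The upper bound

Consider an $F$-process on $n$ vertices with running time $\tau$. For a $k$-set $g$, let $s(g)=\min\{i:g\in H_i\}$, with $s(g)=\infty$ if $g$ never appears. For every copy $F'$ of $F$ in the complete $k$-graph and every edge $g$ of $F'$,
$$s(g)\le1+\max\{s(g'):g'\in E(F'),\ g'\ne g\}. \tag{3}$$
For $i\in[\tau]$ choose $e_i$ with $s(e_i)=i$, and let $G$ have edges $e_1,\dots,e_\tau$.

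Let $D\subseteq G$ be a copy of a member of $\mathcal F^-$, and let $e_i$ be its latest edge. Choose $f$ such that $D+f$ is a copy of $F$. Let $g$ maximise $s$ among the edges of $D+f$ other than $e_i$. By (3) we have $s(f)\le i+1$, so $s(g)\le i+1$. Applying (3) to $e_i$ gives $i\le s(g)+1$.

Hence there are at most $3\binom nk$ possible pairs $(e_i,g)$. Each pair fixes at least $k+1$ vertices of $D$. So $G$ contains $O(n^{v(F)-1})$ copies of members of $\mathcal F^-$.

By supersaturation [9, §2], for each fixed $\eta>0$, a $k$-graph with at least $(\pi(\mathcal F^-)+\eta)\binom nk$ edges contains $\Omega(n^{v(F)})$ such copies. This proves (2).

### A strict improvement

Let $K_5^+$ be the $3$-graph obtained by adding a separate new vertex to each edge of $K_5$. Let $F$ be the disjoint union of $K_4^{(3)}$ and $K_5^+$. Every $F-e$ contains one of these two components. Turán's construction gives $\pi(K_4^{(3)})\ge5/9$, and the balanced complete $4$-partite $3$-graph gives $\pi(K_5^+)\ge3/8$. Thus $\min_e\pi(F-e)\ge3/8$.

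To bound $\pi(\mathcal F^-)$ we use two standard facts. First, $\pi(K_4^{(3)-})\le1/3$, where $K_4^{(3)-}$ is $K_4^{(3)}$ minus an edge [4]. Second, also forbidding all homomorphic images of the members of a finite family does not change its Turán density [9, §2]. So it suffices to map some $F-e$ homomorphically into any large $3$-graph $G$ of density at least $\frac13+\eta$.

We use the usual Lagrangian argument. Maximise $w(x)=6\sum_{abc\in E(G)}x_ax_bx_c$ over probability vectors $x$, and take a maximiser with minimal support $U$. The uniform vector shows that $w(x)>1/3$. Every pair in $U$ lies in an edge of $G[U]$. Otherwise $w$ would be linear in the weight moved between those two vertices, and we could shrink $U$.

If $|U|\ge5$, then $K_5^+$ maps to $G$. Since $G$ also contains $K_4^{(3)-}$, we are done.

If $|U|\le4$, then $G[U]=K_4^{(3)}$. Indeed, on a subgraph of $K_4^{(3)-}$ we would have $w(x)\le\max_{0\le y\le1}2y(1-y)^2=8/27<1/3$. Since $K_5$ minus an edge is $4$-colourable, $K_5^+$ minus an edge maps to $K_4^{(3)}$, and we are again done. ∎

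## 3. Chains

An *$F$-chain* of length $M$ consists of copies $F_1,\dots,F_M$ of $F$ and distinct *signal edges* $e_0,\dots,e_M$, such that the signal edges belonging to $F_i$ are exactly $e_{i-1}$ and $e_i$. The chain is *clean* if every copy of a member of $\mathcal F^-$ in $\Gamma=\bigcup_iF_i$ is a subgraph of some $F_i$.

Call $F$ *stable* if $F-f+g\not\cong F$ whenever $f$ is an edge and $g\subseteq V(F)$ is a non-edge. Cliques are stable. For cliques, the following lemma is the chain lemma of [2, 3].

**Lemma 4.** Suppose that $F$ is stable and that no member of $\mathcal F^-$ has an isolated vertex. If there is a clean $F$-chain of length $M$ on at most $n$ vertices, then $M_F(n)\ge M$.

*Proof.* Pad $\Gamma$ with isolated vertices, and put $H_j=\Gamma-\{e_{j+1},\dots,e_M\}$. We show that one step of the process takes $H_j$ to $H_{j+1}$ for $j<M$.

The edge $e_{j+1}$ is added, as it completes $F_{j+1}$. Conversely, suppose that $g\notin H_j$ completes a copy $D+g$ of $F$, with $D\subseteq H_j$. By cleanness, $D=F_i-f$ for some $i$ and $f$. By stability, $g=f$. So exactly one edge of $F_i$ is missing from $H_j$, which forces $i=j+1$ and $g=e_{j+1}$. ∎

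## 4. Proof of Theorem 1

The upper bound follows from (2) and the Erdős–Stone theorem. For the lower bound, fix $r=t-2\ge3$. Implicit constants in this section depend only on $r$.

We build a chain of triangles that passes through almost all edges of a balanced complete $r$-partite graph. Its union contains many unwanted triangles. We then extend each triangle of the chain to a $K_t$, using only $o(n)$ extra vertices, in such a way that the unwanted triangles have no effect.

### 4.1 Reduction to a labelled triangle chain

Consider a $K_3$-chain $T_1,\dots,T_M$ with union $B$. We call the $T_i$ *chain triangles* and identify them with their vertex sets. Each chain triangle $T$ will receive a *colour* $\gamma(T)$ and two *labels* $\alpha_1(T)\in A_1$ and $\alpha_2(T)\in A_2$. The sets $A_1,A_2$ are disjoint, and every label is used. For a label $\alpha$, let $W_\alpha$ be the union of the chain triangles that have label $\alpha$.

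**Proposition 5.** For large $n$, there is a coloured and labelled $K_3$-chain of length at least $\big(\frac{r-1}r-o(1)\big)\binom n2$ such that $B$ is $r$-partite, $|V(B)|+|A_1|+|A_2|\le n-\sqrt n$, and the following hold.

- **(P1)** Chain triangles with a common label have the same colour, which we call the colour of that label. Chain triangles of the same colour meet the same three parts and are pairwise edge-disjoint.
- **(P2)** Every triangle of $B[W_\alpha]$ is a chain triangle with label $\alpha$.
- **(P3)** If distinct labels $\alpha,\alpha'$ lie in the same set $A_\varepsilon$ and have the same colour, then $W_\alpha\cap W_{\alpha'}$ spans no edge of $B$.
- **(P4)** If $\alpha\in A_1$ and $\beta\in A_2$ have the same colour, then any three vertices of $W_\alpha\cap W_\beta$ that span at least two edges of $B$ span a triangle.

*Proof of Theorem 1 from Proposition 5.* Regard the labels as new vertices. For each $3$-set $I\subseteq[r]$, take a separate set $Z_I$ of $r-3=t-5$ new *apex* vertices, one assigned to each part outside $I$. If $T_i$ meets the parts in $I$, put
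$$Q_i=T_i\cup\{\alpha_1(T_i),\alpha_2(T_i)\}\cup Z_I .$$
The cliques on the sets $Q_i$ form a $K_t$-chain with the same signal edges, on at most $n$ vertices. Let $\Gamma$ be their union. By construction and (P1):

- $\Gamma[V(B)]=B$, and the neighbourhood of a label $\alpha$ in $V(B)$ is $W_\alpha$.
- The sets $A_1$ and $A_2$ are independent, and adjacent labels have the same colour.
- No edge joins different sets $Z_I$, and each label has neighbours in at most one of them.
- Deleting the labels leaves an $r$-partite graph. Hence every $K_{t-1}$ in $\Gamma$ contains a label.

Let $S$ be a $t$-set containing at most one non-adjacent pair. By Lemma 4, it suffices to show that $S$ is some $Q_i$.

Put $U=S\cap V(B)$, and let $\Lambda$ be the set of labels in $S$. Since $S$ contains a $K_{t-1}$, we have $\Lambda\neq\varnothing$. The apex vertices of $S$ lie in a single $Z_I$. Indeed, two from different sets would be non-adjacent, and a label in $S$ would miss one of them. Therefore
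$$|U|+|\Lambda|\ge5 .$$
Four vertices with at most one non-adjacent pair contain two triangles that share an edge. So (P1) and (P2) give, for any label $\alpha$,
$$U\subseteq W_\alpha\ \Longrightarrow\ |U|\le3. \tag{4}$$

We first rule out $|\Lambda|\ne2$.

- If $\Lambda=\{\alpha\}$, then $S\setminus\{\alpha\}$ is not a clique, so it contains the non-adjacent pair. Thus $U\subseteq W_\alpha$ and $|U|\ge4$, contradicting (4).
- If $|\Lambda|=3$, then two labels $\alpha,\alpha'$ lie in the same $A_\varepsilon$ and form the non-adjacent pair. Both are adjacent to the third label, so they have the same colour. But $U\subseteq W_\alpha\cap W_{\alpha'}$ spans an edge, contradicting (P3).
- If $|\Lambda|\ge4$, then $\Lambda$ already contains two non-adjacent pairs.

So $\Lambda=\{\alpha,\beta\}$. One of these labels, say $\alpha$, is adjacent to all of $U$. Hence $|U|=3$.

If $U$ were not a triangle, then $\alpha$ and $\beta$ would be adjacent and $U\subseteq W_\beta$, contradicting (P4). By (P2), $U$ is therefore a chain triangle $T_i$ with label $\alpha$. Let $\beta'$ be its other label.

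If $U\subseteq W_\beta$, then $\beta=\beta'$ by (P2). Otherwise $\beta$ is adjacent to $\alpha$ and to two vertices of $U$. Then $\beta$ and $\beta'$ have the same colour and lie in the same $A_\varepsilon$, so (P3) again forces $\beta=\beta'$.

Finally, an apex vertex outside $Q_i$ is adjacent to neither $\alpha$ nor $\beta$, so it is not in $S$. Thus $S=Q_i$. ∎

The rest of this section proves Proposition 5.

### 4.2 Fingerprints

Fix a prime $p>8r^2$, and let $N$ be large. We represent the elements of $\mathbb F_p$ by the integers $0,\dots,p-1$. Norms and inner products are always computed over the integers. Call a pair $u,v\in\{0,\dots,p-1\}^N$ *balanced* if
$$\Big|\langle u,v\rangle-\frac{(p-1)^2}4N\Big|\le N^{2/3}.$$

Let $\Delta=\lceil12r^2N^{2/3}\rceil$. At most $(2N+1)^\Delta$ vectors $z\in\mathbb Z^N$ satisfy $\|z\|^2\le\Delta$, since each is a sum of at most $\Delta$ signed unit vectors. Choose a prime $\ell$ with $(2N+1)^\Delta<\ell\le2(2N+1)^\Delta$. Then $\ell=e^{o(N)}$.

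A uniformly random linear map $\mathbb Z^N\to\mathbb Z/\ell\mathbb Z$ vanishes on each such nonzero $z$ with probability $1/\ell$. By the union bound, we can fix a linear map $h$ such that
$$h(z)\ne0\quad\text{whenever}\quad0<\|z\|^2\le\Delta .$$
For $d\in\mathbb Z^N$, define the *fingerprint*
$$\phi_d(u)=\big(\|u\|^2,\ \langle u,d\rangle,\ h(u)\big).$$
The next lemma says that a linear relation among balanced vectors can be verified one vector at a time.

**Lemma 6.** Let $b\in\{2,3\}$, and let $\lambda_1,\dots,\lambda_b$ be integers with $|\lambda_i|\le r$. Suppose that $u_1,\dots,u_b$ are pairwise balanced, and so are $v_1,\dots,v_b$. Put $d=\sum_i\lambda_iu_i\in\mathbb Z^N$. If $\phi_d(v_i)=\phi_d(u_i)$ for all $i$, then $\sum_i\lambda_iv_i=d$.

*Proof.* Put $d'=\sum_i\lambda_iv_i$. The fingerprints give $\langle d',d\rangle=\|d\|^2$ and $h(d'-d)=0$. Since also $\|v_i\|=\|u_i\|$,
$$\|d'-d\|^2=\|d'\|^2-\|d\|^2=\sum_{i\ne j}\lambda_i\lambda_j\big(\langle v_i,v_j\rangle-\langle u_i,u_j\rangle\big)\le6r^2\cdot2N^{2/3}\le\Delta .$$
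The choice of $h$ now gives $d'=d$. ∎

### 4.3 Good states

Let $\Omega$ be the set of $(x,y)\in\mathbb F_p^N\times\mathbb F_p^N$ for which the vectors $x+jy\in\mathbb F_p^N$, $j\in[r]$, are pairwise balanced. For uniformly random $(x,y)$, any two of these vectors are independent and uniform. Their inner product has mean $(p-1)^2N/4$ and variance $O(N)$. By Chebyshev's inequality, $|\Omega|=(1-o(1))p^{2N}$.

View $(x,y)$ as a word of length $N$ over the alphabet $\mathbb F_p^2$. The set $\Omega$ is invariant under permuting positions. Order the alphabet arbitrarily and list $\Omega$ lexicographically.

Two consecutive words have the form $waw'$ and $wbw''$, with letters $a<b$. Here $w'$ is non-increasing and $w''$ is non-decreasing, since otherwise rearranging one of them would give a word of $\Omega$ strictly in between. A monotone word is determined by its letter counts. So the differences between consecutive words take at most $p^4(N+1)^{2p^2}$ values.

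Now put $\mathbb V=\mathbb F_p^{2N}$ and $q=|\mathbb V|=p^{2N}$. We write $u^\varepsilon$, for $\varepsilon\in\{1,2\}$, for the two halves of a vector $u$ of length $2N$. A *state* is a pair $(x,y)\in\mathbb V^2$. It is *good* if $(x^\varepsilon,y^\varepsilon)\in\Omega$ for both $\varepsilon$.

List the good states $\sigma_1,\dots,\sigma_m$ in the lexicographic order of $\Omega\times\Omega$. In each step, either the second half advances, or the first half advances and the second resets from the last word to the first. Hence the set of *shifts* $\Sigma=\{\sigma_{\nu+1}-\sigma_\nu:\nu<m\}\subseteq\mathbb V^2$ is small. We have
$$m=(1-o(1))q^2,\qquad|\Sigma|=O(N^{2p^2}).$$

Given $n$, choose $N$ maximal with $N^{2p^2+2}p^{2N}\le n$, and put $L=\lfloor(1-1/N)n/(rq)\rfloor$. Then
$$L=\Theta(N^{2p^2+2}),\qquad(1-o(1))n\le rLq\le n-\frac nN,\qquad|\Sigma|q=O\Big(\frac n{N^2}\Big). \tag{5}$$

### 4.4 The triangle chain

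**A template.** Put each $a\in[rL]$ in the part $\chi(a)\in[r]$ with $\chi(a)\equiv a\pmod r$. Let $a_0=3r+2$ and $a_1=r(L-1)+2$. For $a_0\le a\le a_1$, define
$$w_a=\begin{cases}a-r-1&\text{if $a$ is even},\\ \chi(a-1)&\text{if $a$ is odd}.\end{cases}$$
In both cases $w_a\equiv a-1\pmod r$ and $w_a\le a-r-1$.

Start a list with the edge $\{a_0,w_{a_0}\}$. Then, for $a=a_0+1,\dots,a_1$ in turn, append the edges $\{a,b\}$, where $b$ runs monotonically from $w_{a-1}$ to $w_a$ and skips the integers congruent to $a$ modulo $r$. Since $r\ge3$, neither endpoint is skipped.

The listed edges are distinct, and the ends of each differ by at least $r+1$. Two consecutive listed edges are two sides of a triangle whose third side has ends differing by $1$ or $2$. Thus no third side is listed, and all sides join different parts. We have obtained an $r$-partite $K_3$-chain whose signal edges are the listed edges. We call it the *template*.

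Each $a$ contributes $(1-\frac1r)a-O(1)$ edges. So the template has length
$$\frac{r-1}r\cdot\frac{(rL)^2}2-O(L). \tag{6}$$
Its first and last signal edges both join parts $1$ and $2$. Write them as $\{b_1,b_2\}$ and $\{c_1,c_2\}$ respectively, where $\chi(b_i)=\chi(c_i)=i$.

**Copies of the template.** For each $s\in\Sigma$, introduce four *relay symbols* $\rho_1^s,\rho_2^s,\rho_3^s,\rho_4^s$, with $\chi$-values $3,1,2,3$. For each $\kappa$ that is a relay symbol or an element of $[rL]$, create a *cluster* $\{\kappa\}\times\mathbb V$ of vertices in part $\chi(\kappa)$. For a state $\sigma=(x,y)$, write
$$\kappa[\sigma]=(\kappa,\ x+\chi(\kappa)y).$$
If $\chi(\kappa)\ne\chi(\kappa')$, then the vertices $\kappa[\sigma]$ and $\kappa'[\sigma]$ determine $\sigma$. Therefore the maps $a\mapsto a[\sigma_\nu]$, for $\nu\in[m]$, give $m$ edge-disjoint copies of the template.

**Links.** Join copy $\nu$ to copy $\nu+1$ by the following sequence, where $s=\sigma_{\nu+1}-\sigma_\nu$:
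$$c_1[\sigma_\nu],\ c_2[\sigma_\nu],\ \rho_1^s[\sigma_\nu],\ \rho_2^s[\sigma_\nu],\ \rho_3^s[\sigma_\nu],\ \rho_4^s[\sigma_\nu],\ b_1[\sigma_{\nu+1}],\ b_2[\sigma_{\nu+1}].$$
Its six triples of consecutive vertices become chain triangles, and its pairs of consecutive vertices are signal edges. The parts along the sequence are $1,2,3,1,2,3,1,2$, so the graph remains $r$-partite.

Every edge of a link, other than its first and last signal edges, contains a relay vertex. The clusters of such an edge determine $s$ and the positions of its ends in the sequence. Given these, its ends determine $\sigma_\nu$. So the edge occurs in only one link, in only one position, and in no copy of the template.

The copies and links therefore form a single $K_3$-chain. Let $B$ be its union. By (5) and (6), its length is at least $\big(\frac{r-1}r-o(1)\big)\binom n2$.

**Types and coordinates.** The *type* $\theta$ of a chain triangle is its triple of clusters, ordered so that their parts satisfy $\chi_1<\chi_2<\chi_3$. There are $O(L^2+|\Sigma|)=N^{O(1)}$ types.

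Relative to a type $\theta$, we give each vertex in its three clusters a *coordinate* in $\mathbb V$. The coordinate of $(\kappa,g)$ is $g$, with one exception. If $\theta$ is the type of one of the last two triangles of a link with shift $s=(x_s,y_s)$, then a relay vertex $(\kappa,g)$ has coordinate $g+x_s+\chi(\kappa)y_s$. In these two types, the relay vertex $\kappa[\sigma_\nu]$ thus has the coordinate corresponding to $\sigma_{\nu+1}$.

A triple with one vertex in each cluster of $\theta$ is *aligned* if its coordinates are $x+\chi_iy$, $i=1,2,3$, for some state $(x,y)$. An aligned triple is determined by any two of its vertices.

**Lemma 7.** Fix a type $\theta$.

(a) If an edge of $B$ joins two clusters of $\theta$, then the coordinates of its ends are balanced on each half.

(b) The chain triangles of type $\theta$ are exactly the aligned triples that span at least two edges of $B$.

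*Proof.* An edge between clusters $i$ and $j$ of $\theta$ has coordinates $x+\chi_iy$ and $x+\chi_jy$ for a unique state $(x,y)$. For an edge of template copy $\nu$, this state is $\sigma_\nu$. For an edge of link $\nu$ that contains a relay vertex, it is $\sigma_{\nu+1}$ in the exceptional types and $\sigma_\nu$ otherwise. These states are good, which proves (a).

Chain triangles are aligned by construction. Conversely, take an aligned triple that spans at least two edges. If $\theta$ is a template type, any of these edges comes from a template copy, so it lies in a chain triangle of type $\theta$. If $\theta$ is a link type, at least one of these edges contains a relay vertex. That edge comes from a link with the shift belonging to $\theta$, so it too lies in a chain triangle of type $\theta$. In both cases our triple shares two vertices with an aligned chain triangle, and hence equals it. ∎

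### 4.5 Colours and labels

When a type is fixed, we identify the vertices in each of its clusters with their coordinates. From now on, linear combinations of coordinates are taken over the integers. Put
$$(\lambda_1,\lambda_2,\lambda_3)=(\chi_2-\chi_3,\ \chi_3-\chi_1,\ \chi_1-\chi_2).$$
These integers are nonzero modulo $p$, and $\sum_i\lambda_i=\sum_i\lambda_i\chi_i=0$. So a triple $(u_1,u_2,u_3)$ is aligned if and only if $\sum_i\lambda_iu_i\equiv0\pmod p$.

For a chain triangle $T=(u_1,u_2,u_3)$ of type $\theta$, put $d=\sum_i\lambda_iu_i\in\mathbb Z^{2N}$ and define
$$\gamma(T)=\Big(\theta,\ d,\ \big(\phi_{d^\varepsilon}(u_i^\varepsilon)\big)_{i\in[3],\,\varepsilon\in[2]}\Big),\qquad
\alpha_\varepsilon(T)=\big(\varepsilon,\ \gamma(T),\ u_1^\varepsilon-u_2^\varepsilon\big).$$

**The number of vertices and labels.** The entries of $d$ are multiples of $p$ with absolute value less than $rp$. Hence $d$ takes at most $(2r)^{2N}$ values. The type and the six fingerprints take $e^{o(N)}$ values, and $u_1^\varepsilon-u_2^\varepsilon$ takes at most $(2p)^N$ values. Since $p>8r^2$,
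$$|A_1|+|A_2|\le e^{o(N)}(8r^2p)^N=o(q).$$
By (5), for large $n$,
$$|V(B)|+|A_1|+|A_2|\le rLq+4|\Sigma|q+o(q)\le n-\sqrt n .$$

**What a label determines.** For $\{i,j,l\}=\{1,2,3\}$ we have
$$d^\varepsilon=\lambda_j(u_j^\varepsilon-u_i^\varepsilon)+\lambda_l(u_l^\varepsilon-u_i^\varepsilon). \tag{7}$$
So, given the colour, any one of the differences $u_i^\varepsilon-u_j^\varepsilon$ with $i\ne j$ determines the others. In particular, all chain triangles with a given label $\alpha\in A_\varepsilon$ have the same differences, which we denote by $\delta_{ij}(\alpha)=u_i^\varepsilon-u_j^\varepsilon$. Conversely, $\alpha$ is determined by $\varepsilon$, its colour and any one $\delta_{ij}(\alpha)$.

The colour also determines $\langle u_i^\varepsilon,u_j^\varepsilon\rangle$. To see this, expand
$$\|\lambda_iu_i^\varepsilon+\lambda_ju_j^\varepsilon\|^2=\|d^\varepsilon-\lambda_lu_l^\varepsilon\|^2$$
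and note that every other term is recorded in the colour.

**Lemma 8.** Let $\alpha\in A_\varepsilon$. If $v_iv_j$ is an edge of $B[W_\alpha]$ with ends in clusters $i$ and $j$, then $v_i^\varepsilon-v_j^\varepsilon=\delta_{ij}(\alpha)$.

*Proof.* Write $\delta=\delta_{ij}(\alpha)$. Every chain triangle $(u_1,u_2,u_3)$ with label $\alpha$ satisfies
$$\langle u_i^\varepsilon,\delta\rangle=\|u_i^\varepsilon\|^2-\langle u_i^\varepsilon,u_j^\varepsilon\rangle,\qquad
\langle u_j^\varepsilon,\delta\rangle=\langle u_i^\varepsilon,u_j^\varepsilon\rangle-\|u_j^\varepsilon\|^2 .$$
Thus $\phi_\delta(u_i^\varepsilon)$ is the same for all these triangles, and so is $\phi_\delta(u_j^\varepsilon)$. Each of $v_i,v_j$ lies in such a triangle, so $v_i^\varepsilon$ and $v_j^\varepsilon$ have these respective fingerprints. The pairs $u_i^\varepsilon,u_j^\varepsilon$ and $v_i^\varepsilon,v_j^\varepsilon$ are balanced by Lemma 7(a). Now apply Lemma 6 with coefficients $1,-1$. ∎

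*Proof of Proposition 5.* It remains to check the four properties.

**(P1)** A label records the colour, and the colour records the type. Two chain triangles of the same type are both aligned, so they coincide if they share an edge.

**(P2)** A triangle of $B[W_\alpha]$ has one vertex $v_i$ in each of the three clusters. Each $v_i$ lies in a chain triangle with label $\alpha$, so both its halves have the fingerprints recorded in the colour of $\alpha$. Lemmas 7(a) and 6, applied to each half, give $\sum_i\lambda_iv_i=d$. The triangle is therefore aligned, and it is a chain triangle by Lemma 7(b). Its type, vector $d$ and fingerprints show that it has the colour of $\alpha$. By Lemma 8, it has label $\alpha$.

**(P3)** By Lemma 8, an edge in $W_\alpha\cap W_{\alpha'}$ would give $\delta_{ij}(\alpha)=\delta_{ij}(\alpha')$ for some $i\ne j$. This would force $\alpha=\alpha'$.

**(P4)** Let $v_iv_j$ and $v_iv'$ be distinct edges in $W_\alpha\cap W_\beta$, with subscripts indicating clusters. Together, $\alpha$ and $\beta$ determine both halves of the difference along any edge there, by Lemma 8. So $v'$ cannot lie in cluster $j$, as it would then equal $v_j$. Hence $v'=v_l$ lies in the third cluster. Lemma 8 and (7), applied to each half, give $\lambda_1v_1+\lambda_2v_2+\lambda_3v_3=d$. The triple is aligned and spans at least two edges, so it is a triangle by Lemma 7(b). ∎

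This completes the proof of Theorem 1.

## 5. Proof of Theorem 3

A set is *covered* in a $k$-graph if it lies in an edge. For $k\ge3$, call a $k$-graph $F$ *robust* if the following hold.

- **(R1)** Two edges of $F$ share $k-1$ vertices.
- **(R2)** $F$ is stable.
- **(R3)** For every $D\in\mathcal F^-$ and all distinct vertices $c,c',w$, either $\{c,c',w\}$ is covered in $D$, or there are at least $k$ further vertices $z$ such that both $\{c,c',z\}$ and $\{c,w,z\}$ are covered in $D$.

By (R3), every pair of vertices is covered in every $D\in\mathcal F^-$.

**Proposition 9.** If $F$ is robust, then $M_F(n)=\big(\pi(\mathcal F^-)+o(1)\big)\binom nk$.

*Proof.* By Theorem 2 we only need the lower bound, and we may assume that $\pi(\mathcal F^-)>0$. Let $t=v(F)$. Fix a large $r$ and an $\mathcal F^-$-free $k$-graph $R$ on $[r]$ with the maximum number of edges. Take disjoint *classes* $X_1,\dots,X_r$ of size $m$, where $m$ is large in terms of $r$. We build a clean chain through all edges of the blow-up of $R$. The back-and-forth sweep below is in the spirit of [5, 8].

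**Sweeping one edge of $R$.** Define a Hamilton path $\Pi_h$ on $[m]^h$ recursively. The path $\Pi_0$ is a single point. The path $\Pi_h$ traverses $\Pi_{h-1}\times\{1\},\dots,\Pi_{h-1}\times\{m\}$, alternately forwards and backwards. Each step of $\Pi_k$ changes one coordinate by $1$. By induction, $\Pi_k$ has the following property.

$(*)$ In the steps that move coordinate $h$ between $s$ and $s+1$, the first $h-1$ coordinates have fixed values depending only on $h$ and $s$. Every choice of the last $k-h$ coordinates occurs.

For each $E\in E(R)$ and $j\in E$, choose an ordering $x^E_{j,1},\dots,x^E_{j,m}$ of $X_j$. Do this so that no two vertices are consecutive in the orderings for two different edges $E$. For large $m$ this is possible by repeated use of Dirac's theorem.

Order the classes of $E$ by their indices. The chosen orderings identify $\prod_{j\in E}X_j$ with $[m]^k$. List these $k$-sets along $\Pi_k$ as signal edges.

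Two consecutive ones, $e$ and $e'$, differ in a *switch pair* $P=\{x^E_{j,s},x^E_{j,s+1}\}$. The *kind* of this step is $(E,j,s\bmod2)$. The pair $P$ determines the kind, and distinct switch pairs of the same kind are disjoint. For each kind, take a separate set $Z$ of $t-k-1$ new vertices. The *block* of the step is the $t$-set $e\cup e'\cup Z$.

By (R1), we can place on each block a copy of $F$ that has $e$ and $e'$ as edges. We use one pattern for each kind. It fixes the role in $F$ of each vertex of $Z$, of the vertex from each $X_i$ with $i\in E\setminus\{j\}$, and of the earlier and the later vertex of the switch pair. Thus a vertex has the same role in all blocks of a given kind that contain it.

**Connecting the sweeps.** Order $E(R)$ arbitrarily. To join the last signal edge $e$ of one sweep to the first signal edge $e'$ of the next, form a sequence consisting of the vertices of $e$, then $3k$ fresh vertices, then the vertices of $e'$.

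Every $k$ consecutive terms form a signal edge. Every $k+1$ consecutive terms, together with $t-k-1$ new private vertices, form a *connector block*. On each connector block, place a copy of $F$ containing its two signal edges. Let $\Gamma$ be the union of all the copies of $F$.

**This is a chain, and each block induces exactly its copy of $F$.** Let $g$ be a $k$-subset of a block, other than its two designated signal edges.

In a sweep block, $g$ contains the switch pair or meets $Z$. So $g$ is not a signal edge, and all blocks containing $g$ have the same kind. They therefore agree on whether $g$ is an edge.

In a connector block, $g$ contains a private vertex, or both the first and the last of the $k+1$ terms. So $g$ lies in no other block and is not a signal edge. This proves both assertions.

**The chain is clean.** Let $D\subseteq\Gamma$ be a copy of a member of $\mathcal F^-$, and let $S=V(D)$. Any two vertices of $S$ lie in a common block. Since $|S|=t$, it suffices to show that $S$ is contained in a block.

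If $S$ contains a private vertex of a connector block, this is immediate. Suppose instead that $S$ contains no private vertex, but contains a fresh vertex of a connecting sequence. Then $S$ lies in that sequence, and its fresh vertices are pairwise at distance at most $k$. As there are $3k$ fresh terms, the blocks through these vertices reach at most one of the two ends of the sequence. It follows that $S$ lies within $k+1$ consecutive terms, and hence in a block.

We may now assume that $S$ lies in the union of the classes and the sets $Z$. Suppose that $S$ meets each class at most once. If $S$ meets no set $Z$, then $D$ projects to a copy of itself in $R$, which is impossible. If $S$ meets the set $Z$ of a kind belonging to $E$, then $S\subseteq Z\cup\bigcup_{i\in E}X_i$. This gives $|S|\le t-1$, which is also impossible.

So there is a largest $j$ with $|S\cap X_j|\ge2$. Take $P=\{c,c'\}\subseteq S\cap X_j$. This pair lies in a block, so it is a switch pair. Let $E$ and $Z$ belong to its kind. Let $Y$ be the union of the blocks containing $P$, with $P$ removed. By $(*)$, the set $Y$ consists of:

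- the set $Z$;
- one vertex of $X_i$ for each $i\in E$ with $i<j$;
- all of $X_i$ for each $i\in E$ with $i>j$.

By the maximality of $j$, we have $|(S\cap Y)\setminus Z|\le k-1$.

We claim that every $w\in S\setminus P$ lies in $Y$. This is clear if $\{c,c',w\}$ is covered in $D$. Otherwise (R3) gives $k$ vertices $z\in S\cap Y$ such that $\{c,w,z\}$ is covered. One of them lies in $Z$. A block containing this $z$ and $c$ has the kind of $P$. Its switch pair contains $c$, and so equals $P$. Hence $w\in Y$, as claimed.

Thus $S\subseteq P\cup Y$, and $S$ meets each $X_i$ with $i\ne j$ at most once. By $(*)$, $S$ lies in a block.

**Counting.** The chain has $rm+O_{r,F}(1)$ vertices and length at least $e(R)m^k-1$. Lemma 4 gives
$$\liminf_{n\to\infty}\frac{M_F(n)}{\binom nk}\ge\frac{k!\,e(R)}{r^k}.$$
The right-hand side tends to $\pi(\mathcal F^-)$ as $r\to\infty$. ∎

*Proof of Theorem 3.* We check that the listed $k$-graphs are robust.

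Cliques satisfy (R1) and (R2). If $t>k\ge4$, every triple lies in at least two edges of $K_t^{(k)}$, so (R3) holds. If $k=3$ and $\{c,c',w\}$ is the deleted edge, then all $t-3$ other vertices can serve as $z$. So (R3) holds for $t\ge6$.

Now let $F$ be a uniformly random $k$-graph on $[t]$. Clearly (R1) holds with probability $1-o(1)$.

For (R3), fix $c,c',w$. If $k\ge4$, then with probability $1-e^{-\Omega(t)}$ this triple lies in at least two edges. If $k=3$, then with probability $1-e^{-\Omega(t)}$ there are at least four further vertices $z$ for which $cc'z$ and $cwz$ are both edges. Deleting one edge spoils at most one such $z$. A union bound over $c,c',w$ gives (R3).

If (R2) fails, then some non-identity permutation $\psi$ of $[t]$ satisfies $|E(F)\triangle E(\psi F)|=2$. Suppose that $\psi$ moves $s$ vertices. It moves every $k$-set that contains a moved vertex $v$ but not $\psi(v)$, so it moves at least $\frac sk\binom{t-2}{k-1}$ of the $k$-sets.

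From the cycles of $\psi$ on $k$-sets, we can therefore select $\Omega(st^{k-1})$ disjoint pairs $\{g,\psi g\}$. Independently, each pair contains exactly one edge of $F$ with probability $1/2$. In that case $\psi g\in E(F)\triangle E(\psi F)$. So this symmetric difference has size $2$ with probability $e^{-\Omega(st^{k-1})}$. At most $t^s$ permutations move exactly $s$ vertices, and a union bound gives (R2) with probability $1-o(1)$. ∎
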